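\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Extinction time of killed branching random walks]{Transition phenomena for the extinction time of killed branching random walks with small drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta^{(a)}$ be the extinction time of a non-arithmetic branching random walk which is killed below zero and whose drift exceeds the critical one by $a\geq0$. We find the exact asymptotics of $\PP(\zeta^{(a)}>n)$ when $a\to0$ and $n\to\infty$ at arbitrary rates. In particular, we obtain asymptotic equivalents for $\PP(\zeta^{(0)}>n)$ and $\PP(\zeta^{(a)}=\infty)$, in place of the known logarithmic asymptotics, and a limit law for the consistent maximal displacement.
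\end{abstract}

\maketitle

\section{Introduction and statement of results}
\subsection{Background and purpose}
Let $(\xi_1,\ldots,\xi_N)$ be a random collection of real numbers of random size $N\geq0$, and let $a\geq0$. We start with one particle at the point $x$. After one unit of time a particle located at $y$ is replaced by children located at $y+a+\xi_i$, $i\leq N$, and different particles use independent copies of the collection. A particle which appears in $(-\infty,0)$ is removed at once. Let $\PP_x$ be the law of this system and put
$$
\zeta^{(a)}:=\min\{n\geq0:\text{ generation }n\text{ is empty}\}.
$$
If $N\equiv1$ and $x=0$, then $\zeta^{(a)}$ is the first descending ladder epoch of a random walk. We consider the branching case and always assume that
\begin{equation}\label{A1}
\EE N>1,\qquad \EE\sum_{i\leq N}e^{\xi_i}=1,\qquad \EE\sum_{i\leq N}\xi_ie^{\xi_i}=0,
\end{equation}
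\begin{equation}\label{A2}
\EE N^{1+\delta}+\EE\sum_{i\leq N}e^{(1+\delta)\xi_i}<\infty\quad\text{for some }\delta>0,
\end{equation}
and that there is no $h>0$ such that all $\xi_i$ belong to $h\mathbb{Z}$ almost surely. Condition (\ref{A1}) is the usual normalisation under which $a=0$ is the critical drift. Set
$$
\sigma^2:=\EE\sum_{i\leq N}\xi_i^2e^{\xi_i},\qquad \lambda:=\pi^2\sigma^2/2.
$$

The system dies out if $a=0$ and may survive if $a>0$, see \cite{BLSW}. Answering a question of Pemantle \cite{Pem}, Gantert, Hu and Shi \cite{GHS} proved that
\begin{equation}\label{GHS}
\log\PP_0(\zeta^{(a)}=\infty)\sim-\sqrt{\lambda/a}\quad\text{as }a\downarrow0.
\end{equation}
For binary branching and bounded steps, B\'erard and Gou\'er\'e \cite{BG} bounded the error in (\ref{GHS}) by $O(\log(1/a))$. At the critical drift, A\"{\i}d\'ekon and Jaffuel \cite{AJ} showed that
\begin{equation}\label{AJ}
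\log\PP_x(\zeta^{(0)}>n)\sim-(3\lambda n)^{1/3}\quad\text{as }n\to\infty.
\end{equation}
A related quantity is the \emph{consistent maximal displacement} $M_n$. It is the smallest $x\geq0$ such that the system without drift and without killing, started at zero, has a line of descent which stays in $[-x,\infty)$ up to time $n$. (If generation $n$ is empty, then $M_n=\infty$.) Fang and Zeitouni \cite{FZ} and Faraud, Hu and Shi \cite{FHS} proved that $M_n\sim(3\lambda n)^{1/3}$ on the event of survival.

Much more is known for branching Brownian motion, where the problem goes back to Kesten \cite{Kes}. Berestycki, Berestycki and Schweinsberg found the exact form of (\ref{GHS}) in \cite{BBS11}, and the probability in (\ref{AJ}) up to constant factors in \cite{BBS14}. Roberts \cite{Rob} located the consistent maximal displacement up to $O(1)$. The exact asymptotics at the critical drift are due to Maillard and Schweinsberg \cite{MS}. These proofs rely on explicit formulas for Brownian motion in a strip. To the best of our knowledge, the corresponding statements for branching random walks have remained open, even up to constant factors.

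We prove all of them here. They are special cases of one theorem, in which $a\to0$ and $n\to\infty$ simultaneously. It covers
\begin{itemize}
\item[(a)] the range $n\ll a^{-3/2}$, which includes the critical drift;
\item[(b)] the range $n\gg a^{-3/2}$, which leads to the probability of ultimate survival;
\item[(c)] the transition between them, where $na^{3/2}$ has a finite positive limit.
\end{itemize}

The plan of the proof resembles that of Wachtel's study \cite{W} of ladder epochs of random walks with small drift. There one convolution identity, exact for every value of the drift, is used twice. It first gives bounds which are uniform in the drift. It then identifies, after an integral transform, a limit whose existence is obtained by a soft argument. The answer is a characteristic of the driftless walk multiplied by a universal correction factor. The identity in \cite{W} is derived from Spitzer's formula, which is not available for $\zeta^{(a)}$. Its role is played by equation (\ref{conv}) below.

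\subsection{Transition phenomena}
We need two known objects. The first one comes from fluctuation theory. Define a random variable $X$ by $\EE f(X)=\EE\sum_i e^{\xi_i}f(\xi_i)$. It is non-arithmetic, has mean zero and variance $\sigma^2>0$, and $\EE e^{-X}+\EE e^{\delta X}<\infty$. Let $S_k$ be the random walk whose increments are distributed as $X$, and put
$$
\tau_x:=\min\{k\geq1:x+S_k<0\},\qquad V(x):=-\EE S_{\tau_x},\quad x\geq0.
$$
Let $V(x):=0$ for $x<0$. The function $V$ is a multiple of the renewal function of the descending ladder heights. One has $V(x)\sim x$ as $x\to\infty$ and (see \cite{Koz})
\begin{equation}\label{Vfacts}
V(x)=\EE[V(x+S_k);\tau_x>k],\qquad \PP(\tau_x>k)\leq C\frac{1+x}{\sqrt k},\qquad x\geq0,\ k\geq1.
\end{equation}

The second object is the critical travelling wave. For $u:\R\to[0,1]$ put
$$
Tu(x):=1-\EE\prod_{i\leq N}\bigl(1-u(x+\xi_i)\bigr),\qquad
Qu(x):=\EE\sum_{i\leq N}u(x+\xi_i)-Tu(x).
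$$
Since $\sum e^{\xi_i}\leq N^{\delta/(1+\delta)}(\sum e^{(1+\delta)\xi_i})^{1/(1+\delta)}$, condition (\ref{A2}) and H\"older's inequality give
\begin{equation}\label{p}
\EE\Bigl(N+\sum_{i\leq N}e^{\xi_i}\Bigr)^p<\infty\quad\text{for some }p\in(1,2].
\end{equation}
Under our assumptions the equation $\Theta=T\Theta$ has a solution of the form $\Theta(z)=1-\EE\exp\{-e^zW\}$, with a random variable $W\geq0$, such that
\begin{equation}\label{tail}
\Theta(z)\sim|z|e^{z}\quad\text{as }z\to-\infty,
\end{equation}
see \cite{Liu,BK}. This function is continuous and strictly increasing, and $\Theta(\infty)$ is the survival probability of the underlying Galton--Watson tree. By \cite{ABM}, every nondecreasing left-continuous solution $u:\R\to[0,1]$ of $u=Tu$ which vanishes at $-\infty$ and takes some value in $(0,1)$ is a translate of $\Theta$.

Put $q(x):=\EE V(x+X)\one\{x<0\}$ and $r(z):=e^{-z}Q\Theta(z)$. We shall see that these nonnegative functions decay exponentially. Let $\varkappa$ be the difference of their barycentres:
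\begin{equation}\label{kappa}
c_0:=-\frac{\int xq(x)dx}{\int q(x)dx},\qquad c_1:=\frac{\int zr(z)dz}{\int r(z)dz},\qquad\varkappa:=c_0+c_1.
\end{equation}
Finally, define $\ell=\ell_a(t)\geq0$ and $w=w_a(t)\in[0,1)$ by
\begin{equation}\label{ell}
\int_0^{\ell}\frac{y^2\,dy}{\lambda-ay^2}=t,\qquad w=\frac{a\ell^2}{\lambda},
\end{equation}
and let
$$
g(w):=\frac34\,\frac{1-w}{w}\log\frac1{1-w},\qquad g(0):=\frac34,\quad g(1):=0.
$$

\begin{theorem}\label{T1}
Let $n\to\infty$ and $a\to0$, $a\geq0$, in an arbitrary way. Put $\ell=\ell_a(n)$, $w=w_a(n)$ and $\ell^*=\ell+g(w)-\varkappa$. Then
\begin{equation}\label{T1a}
\sup_{z\in\R}\bigl|\PP_{\ell^*+z}(\zeta^{(a)}>n)-\Theta(z)\bigr|\to0.
\end{equation}
If $x\geq0$ is fixed, or if $x\to\infty$ and $\ell-x\to\infty$, then
\begin{equation}\label{T1b}
\PP_x(\zeta^{(a)}>n)\sim V(x)\,e^{x-\ell^*}\,\frac{\sin(\pi x/\ell)}{\pi x/\ell},
\end{equation}
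where the fraction equals one for $x=0$.
\end{theorem}

Definition (\ref{ell}) gives $na^{3/2}=\sqrt\lambda\,(\operatorname{artanh}\sqrt w-\sqrt w)$. Hence $w\to0$ in case (a) and $w\to1$ in case (b). In case (c) the correction factor
$$
e^{-g(w)}=(1-w)^{3(1-w)/(4w)}
$$
runs from $e^{-3/4}$ to $1$. As a function of $w$, it is the same for all reproduction laws.

The drift becomes visible long before the transition. If $an$ is bounded, then (\ref{ell}) yields $3\lambda n=\ell^3(1+3w/5+O(w^2))$, whence $\ell=(3\lambda n)^{1/3}-3an/5+o(1)$. This gives the following counterpart of \cite[Theorem 1]{W}: for fixed $x\geq0$,
$$
\frac{\PP_x(\zeta^{(a)}>n)}{\PP_x(\zeta^{(0)}>n)}\to e^{3u/5}\quad\text{if }an\to u\in[0,\infty).
$$

\begin{remark}
The sine profile and the equation $\ell'=\lambda\ell^{-2}-a$, which is solved by (\ref{ell}), were predicted non-rigorously by Derrida and Simon \cite{DS}. As in \cite{BG}, we work directly with the nonlinear recursion for the survival probability. Sine test functions are central in \cite{BBS11,BBS14,MS}. The idea of locating a front through an integral transform of the nonlinear term appears in \cite{BBD}.
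\hfill$\diamond$
\end{remark}

\subsection{Results on the two extreme regimes}
We first take $a=0$.

\begin{theorem}\label{T2}
For every $x\geq0$, as $n\to\infty$,
$$
\PP_x(\zeta^{(0)}>n)\sim e^{\varkappa-3/4}\,V(x)e^x\exp\Bigl\{-\Bigl(\frac{3\pi^2\sigma^2n}{2}\Bigr)^{1/3}\Bigr\}.
$$
Conditionally on the survival of the Galton--Watson tree, $M_n-(3\pi^2\sigma^2n/2)^{1/3}$ converges in law. The limiting distribution function is $\Theta(z+\varkappa-3/4)/\Theta(\infty)$.
\end{theorem}

Thus (\ref{AJ}) hides no power of $n$, and the centring of $M_n$ has no logarithmic term. The other extreme is the infinite time horizon.

\begin{theorem}\label{T3}
For every $x\geq0$, as $a\downarrow0$,
$$
\PP_x(\zeta^{(a)}=\infty)\sim e^{\varkappa}\,V(x)e^x\exp\Bigl\{-\frac{\pi\sigma}{\sqrt{2a}}\Bigr\}.
$$
If $x=\pi\sigma/\sqrt{2a}+z$ with fixed $z\in\R$, then $\PP_x(\zeta^{(a)}=\infty)\to\Theta(z+\varkappa)$.
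\end{theorem}

The constants in these two theorems depend on the whole reproduction law, but their ratio is always $e^{3/4}$. We do not treat negative $a$, nor arithmetic displacements, for which the travelling wave is not unique.

Section~\ref{s2} contains bounds which are uniform in $a$ and $n$. Theorem~\ref{T1} is proved in Section~\ref{s3}, and Theorems~\ref{T2} and~\ref{T3} are deduced from it in Section~\ref{s4}.

\section{Uniform bounds for the tail of $\zeta^{(a)}$}\label{s2}
From now on $a\in[0,1]$. The letters $c$ and $C$ denote positive constants which depend neither on $a$ nor on $n$. The function $u_n(x):=\PP_x(\zeta^{(a)}>n)$ is nondecreasing in $x$ and nonincreasing in $n$, and
\begin{equation}\label{rec}
u_0(x)=\one\{x\geq0\},\qquad u_{n+1}(x)=Tu_n(x+a)\one\{x\geq0\}.
\end{equation}
For $t_i\in[0,1]$, the expression $\sum t_i-1+\prod(1-t_i)$ is nondecreasing in each $t_i$ and lies between $0$ and $\min\{\sum t_i,(\sum t_i)^2\}$. Hence $Q$, like $T$, is monotone, and
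\begin{equation}\label{Q}
0\leq Qu(x)\leq\min\Bigl\{\EE N,\ \EE\Bigl(\sum_{i\leq N}u(x+\xi_i)\Bigr)^p\Bigr\}.
\end{equation}
Put $Pf(x):=\EE f(x+X)$ and
$$
v_n(x):=e^{-x}u_n(x),\quad R_n(x):=e^{-x}Qu_n(x),\quad B_n(x):=e^{-x}Tu_n(x)\one\{x<a\}.
$$
Then $e^{-x}Tu_n=Pv_n-R_n$, and (\ref{rec}) turns into the convolution identity
\begin{equation}\label{conv}
e^{-a}v_{n+1}(x-a)=Pv_n(x)-R_n(x)-B_n(x),\qquad x\in\R.
\end{equation}
Here $B_n$ is the loss caused by killing and $R_n$ is the loss caused by the nonlinearity. We write $\|v_n\|:=\sup_xv_n(x)$ and $m_n:=\int v_n(x)dx$.

Let $S_k^{(a)}:=S_k+ak$, and let $\tau_x^{(a)}$ be the corresponding first passage time. Since $\PP(\tau^{(a)}_x>k)\leq\PP(\tau_{x+ak}>k)$, we get from (\ref{rec}), $Q\geq0$ and (\ref{Vfacts}) that
\begin{equation}\label{ladder}
v_{n+k}(x)\leq e^{ak}\|v_n\|\,\PP(\tau_x^{(a)}>k)\leq Ce^{ak}\|v_n\|\frac{1+x+ak}{\sqrt k},\qquad x\geq0.
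\end{equation}

We next define the position of the front. Let $\beta:=(p-1)/(p+2)\leq1/4$, so that $(1-\beta)p=1+2\beta$. For an integer $b$, run the driftless system from zero for $b^2$ generations, with killing below $-b$. Let $N_1$ be the number of particles at the end, and let $N_2$ be the number of those in $[b,\infty)$. By the definition of $X$,
$$
\EE N_1=\EE[e^{-S_{b^2}};\tau_b>b^2],\qquad \EE N_2=\EE[e^{-S_{b^2}};\tau_b>b^2,S_{b^2}\geq b].
$$
Donsker's theorem gives $\EE N_1\geq ce^{(1-\beta/2)b}$ and $\EE N_2\geq ce^{-(1+\beta/2)b}$ for large $b$. We can therefore fix $b$, and then $\eta\in(0,\Theta(-1))$, such that
$$
1-\EE(1-t)^{N_1}\geq e^{(1-\beta)b}t,\qquad 1-\EE(1-t)^{N_2}\geq e^{-(1+\beta)b}t,\qquad 0\leq t\leq\eta.
$$
Since $a\geq0$, the branching property at time $b^2$ shows that, for $x\geq b$,
\begin{align}
u_n(x)\geq u_{n+1}(x)\geq u_{n+b^2}(x)&\geq e^{(1-\beta)b}\min\{u_n(x-b),\eta\},\label{block1}\\
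u_n(x)\geq u_{n+b^2}(x)&\geq e^{-(1+\beta)b}\min\{u_n(x+b),\eta\}.\label{block2}
\end{align}
Define $z_0>1$ by $\Theta(-z_0)=\eta$, and set
$$
L_n:=z_0+\inf\{x:u_n(x)\geq\eta\}.
$$
Then $L_0=z_0$ and $u_n(L_n)\geq\eta$. By (\ref{block1}),
\begin{equation}\label{step}
L_n\leq L_{n+1}\leq L_n+b.
\end{equation}
For fixed $x\geq0$ and $k$, inequality (\ref{ladder}) gives $\limsup_{a\to0}u_k(x)\leq Ce^x(1+x)/\sqrt k$. Consequently,
\begin{equation}\label{Linf}
L_n\to\infty\quad\text{as }n\to\infty,\ a\to0.
\end{equation}
We abbreviate $L_n$ to $L$. The words ``for large $L$'' refer to a threshold which depends neither on $a$ nor on $n$.

\begin{lemma}\label{L1}
For all $a$ and $n$,
\begin{align}
&u_n(x)\leq Ce^{(1-\beta)(x-L)},\qquad R_n(x)\leq Ce^{-L-2\beta|x-L|},\qquad x\in\R,\label{up}\\
&v_n(x)\geq ce^{-L-\beta(L-x)},\quad b\leq x\leq L,\qquad\text{and}\qquad\int_1^\infty R_n(x)dx\geq ce^{-L}.\label{low}
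\end{align}
\end{lemma}
\begin{proof}
If $x<L-z_0$, then $u_n(x-b)\leq e^{-(1-\beta)b}u_n(x)$. This is (\ref{block1}) for $x\geq b$ and is trivial for $x<b$. Iteration gives the first bound in (\ref{up}). By (\ref{p}) and (\ref{Q}) we then have $Qu_n(x)\leq C\min\{1,e^{(1+2\beta)(x-L)}\}$, which implies the second one.

The first bound in (\ref{low}) follows by applying (\ref{block2}) $\lceil(L-x)/b\rceil$ times. Since $\EE N>1$, there is $A>0$ such that, with positive probability, at least two of the $\xi_i$ exceed $-A$. Hence $Qu_n(x)\geq c\eta^2$ for $x\geq L+A$, and the last bound follows.
\end{proof}

For $x\geq0$ we have $u_n(x)\geq u_{n+1}(x)\geq Tu_n(x)$. Therefore
\begin{equation}\label{D}
D_n(x):=\bigl(v_n(x)-Pv_n(x)+R_n(x)\bigr)\one\{x\geq0\}\quad\text{satisfies}\quad0\leq D_n\leq v_n.
\end{equation}
We shall integrate this relation twice with the help of the kernel
$$
K(z):=\frac{2}{\sigma^2}\bigl(\EE(z-X)^+-z^+\bigr).
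$$
This is a continuous probability density with exponentially decaying tails and with $K(0)>0$; it is the zero-bias density of \cite{GR}. Write $\bar f(x):=\int f(x+z)K(z)dz$. By Fubini's theorem,
\begin{equation}\label{green}
\bar v_n(x)=\frac2{\sigma^2}\int_x^\infty(y-x)(Pv_n-v_n)(y)dy=\frac2{\sigma^2}\int_x^\infty(y-x)(R_n-D_n)(y)dy
\end{equation}
for $x\geq0$. Since $v_n(x+z)\geq e^{-z}v_n(x)$ for $z\geq0$, we have $v_n\leq C\bar v_n$. Thus (\ref{up}), (\ref{D}) and (\ref{green}) give
\begin{equation}\label{right}
v_n(x)\leq C\bar v_n(x)\leq C(1+L-x)e^{-L},\qquad0\leq x\leq L.
\end{equation}
Together with $v_n(x)\leq e^{-x}$ and $u_n(L)\geq\eta$, this yields
\begin{equation}\label{crude}
\eta e^{-L}\leq\|v_n\|\leq CLe^{-L},\qquad \eta e^{-L}\leq m_n\leq CL\|v_n\|\leq CL^2e^{-L}.
\end{equation}

\begin{lemma}\label{L2}
For large $L$ one has $aL^2\leq C$ and
$$
L^2e^{-L_{n+k}}\leq Cm_n,\qquad m_n\leq Cm_{n+k},\qquad L^2\leq k\leq2L^2.
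$$
\end{lemma}
\begin{proof}
By (\ref{D}) and (\ref{green}), the function
$$
G(x):=\bar v_n(x)-\frac2{\sigma^2}\int_0^x(x-y)R_n(y)dy
$$
is concave on $[0,\infty)$, and $G(0)\geq0$. By (\ref{up}), $0\leq\bar v_n(x)-G(x)\leq Ce^{-L-2\beta(L-x)}$ on $[0,L]$. In view of (\ref{low}), there is a constant $A$ such that $G(L-A)\geq ce^{-L}$ for large $L$. Let $G^*$ be the maximum of $G$ on $[0,L-A]$. Then $\|v_n\|\leq C(G^*+e^{-L})\leq CG^*$. By concavity, $\bar v_n\geq G\geq G^*/4$ on $[L/3,2L/3]$ for large $L$. The integrals of $v_n$ and $\bar v_n$ over an interval differ by at most $\|v_n\|\int|z|K(z)dz$. Hence, for large $L$,
\begin{equation}\label{middle}
\int_{L/3}^{2L/3}v_n(x)dx\geq cL\|v_n\|.
\end{equation}

Let $J:=[L/4,3L/4]$. For $x\in J$ and $j\geq n$ we have $R_j(x+a)\leq Ce^{-L-\beta L/2}$ by (\ref{up}). Induction on $k$ in (\ref{conv}) gives
$$
e^{-ak}v_{n+k}(x)\geq\EE\bigl[v_n(x+S_k^{(a)});\,x+S_i^{(a)}\in J\text{ for }0\leq i<k\bigr]-Cke^{-L-\beta L/2}.
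$$
Assume that $k\leq2L^2$ and $ak\leq L/48$. By Donsker's theorem, the event $\{\max_{i\leq k}|S_i^{(a)}|\leq L/24\}$ has probability at least $c$. On this event, a path $x+S_i^{(a)}$, $0\leq i\leq k$, which ends in $[L/3,2L/3]$ lies entirely in $J$. We integrate over $x\in J$ and use (\ref{crude}) and (\ref{middle}). For large $L$ this gives
$$
m_n\geq m_{n+k}\geq ce^{ak}L\|v_n\|\geq ce^{ak}m_n.
$$
So $ak\leq C$ for every admissible $k$. If $L$ is large, the largest admissible $k$ must then be $\lfloor2L^2\rfloor$, since otherwise it would satisfy $ak>L/48-1$. This proves that $aL^2\leq C$ and $m_n\leq Cm_{n+k}$.

Finally, integrating (\ref{conv}) and using (\ref{low}), we get $e^{-a}m_{j+1}\leq m_j-ce^{-L_j}$. Iterating over $n\leq j<n+k$, we obtain $cke^{-ak}e^{-L_{n+k}}\leq m_n$, which is the remaining claim.
\end{proof}

\begin{proposition}\label{P1}
For every $A>0$ there is $C_A$ such that, for large $L$,
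\begin{equation}\label{slow}
n\geq AL^2\qquad\text{and}\qquad L-L_{n-k}\leq C_A\quad\text{for }0\leq k\leq AL^2.
\end{equation}
Moreover, for large $L$, all $x\geq0$ and all intervals $I$,
\begin{align}
&cL^2e^{-L}\leq m_n\leq CL^2e^{-L},\qquad m_n-m_{n+1}\leq Ce^{-L},\label{mass}\\
&v_n(x)\leq C(1+x)e^{-L},\label{left}\\
&\int_ID_n(y)dy\leq C\,\frac{1+|I|}{L}\,e^{-L}.\label{spread}
\end{align}
\end{proposition}
\begin{proof}
Let $j$ be the largest integer with $j+L_j^2\leq n$. By (\ref{step}) it exists for large $L$, and
$$
n-j<1+(L_j+b)^2,\qquad L\leq L_j+b(n-j).
$$
So $L_j$ is large whenever $L$ is, and then $L_j^2\leq n-j\leq2L_j^2$. Lemma~\ref{L2}, applied at time $j$, and (\ref{crude}) give
\begin{equation}\label{chain}
\eta e^{-L_j}\leq m_j\leq Cm_n\leq CL^2e^{-L},\qquad L_j^2e^{-L}\leq Cm_n.
\end{equation}
The first chain shows that $L-L_j\leq2\log L+C$. The last inequality then gives $m_n\geq cL^2e^{-L}$. This bound also holds at time $j$. Using it for $m_j$ in (\ref{chain}), we find that $L-L_j\leq C$. Since $n-j\geq L^2/2$, a bounded number of repetitions of this step proves (\ref{slow}).

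Let $k=\lceil L^2\rceil$. Then $ak\leq C$ and $\|v_{n-k}\|\leq CLe^{-L}$, so (\ref{left}) follows from (\ref{ladder}).

Put $\Delta_i:=v_i-v_{i+1}\geq0$. As $Q$ is monotone, (\ref{rec}) gives $\Delta_{i+1}(x)\leq e^aP\Delta_i(x+a)$. The concentration inequality $\sup_y\PP(S_i\in y-I)\leq C(1+|I|)/\sqrt i$, see \cite[Chapter III]{Pet}, yields for $k<i\leq2k$
\begin{align*}
\int_I\Delta_n(x)dx&\leq e^{ai}\int\Delta_{n-i}(y)\PP(y-S_i^{(a)}\in I)dy\\
&\leq C\min\Bigl\{1,\frac{1+|I|}L\Bigr\}(m_{n-i}-m_{n-i+1}).
\end{align*}
We average over $i$ and use $m_{n-2k}/k\leq Ce^{-L}$. The result is
$$
\int_I\Delta_n(x)dx\leq C\min\Bigl\{1,\frac{1+|I|}L\Bigr\}e^{-L}.
$$
The case $I=\R$ completes the proof of (\ref{mass}). By (\ref{conv}),
$$
D_n(x)\leq\Delta_n(x)+\bigl(v_{n+1}(x)-e^{-a}v_{n+1}(x-a)\bigr).
$$
The integral of the last bracket over $I$ is at most $a(1+|I|)\|v_n\|$. Since $a\|v_n\|\leq Ce^{-L}/L$, we obtain (\ref{spread}).
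\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{s3}
Unless stated otherwise, limits in this section are taken along an arbitrary sequence of pairs $(a,n)$ with $L=L_n\to\infty$. So all $o$-terms are uniform in $a$ and $n$, and $a=O(L^{-2})$ by Lemma~\ref{L2}. We first describe $u_n$ in terms of $L$ and then determine $L$.

\subsection{The front}
\begin{lemma}\label{L3}
We have $u_n(L+z)\to\Theta(z)$ uniformly in $z$, and $e^LR_n(L+z)\to r(z)$ for every $z$. Furthermore, $\int r(z)dz=\sigma^2/2$.
\end{lemma}
\begin{proof}
By Helly's theorem, every subsequence has a further one along which $u_n(L+\cdot)$ converges pointwise to a nondecreasing function $u$. For a bounded interval $I$, (\ref{spread}) gives
$$
\int_Ie^{-z}|u_n-Tu_n|(L+z)dz=e^L\int_{L+I}D_n(x)dx\to0.
$$
Thus $u=Tu$ almost everywhere. Taking limits from the left, we see that the left-continuous version of $u$ solves this equation everywhere. By Lemma~\ref{L1}, $u>0$ and $u(-\infty)=0$. Also, $u\leq\eta$ to the left of $-z_0$ and $u\geq\eta$ to the right of it. The uniqueness of the wave now shows that $u=\Theta$. The convergence is uniform, because the functions are monotone, $\Theta$ is continuous and $u_n(\infty)\to\Theta(\infty)$.

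The second claim follows by dominated convergence, and (\ref{up}) gives $r(z)\leq Ce^{-2\beta|z|}$. The function $\vartheta(z):=e^{-z}\Theta(z)$ satisfies $P\vartheta-\vartheta=r$. As in (\ref{green}),
$$
\bar\vartheta(x)=\frac2{\sigma^2}\int_x^\infty(y-x)r(y)dy.
$$
To get the last claim, divide by $|x|$, let $x\to-\infty$ and use (\ref{tail}).
\end{proof}

\subsection{The profile}
For an integrable function $f$ put $\hat f(\omega):=\int f(x)e^{i\omega(x+c_0)}dx$. The transform of (\ref{conv}) is
$$
\hat v_{n+1}(\omega)=e^{a-i\omega a}\bigl(\hat v_n(\omega)\,\EE e^{-i\omega X}-\hat R_n(\omega)-\hat B_n(\omega)\bigr).
$$
By (\ref{left}) and the finiteness of $\EE e^{\delta X}$,
\begin{equation}\label{B}
0\leq B_n(x)\leq Pv_n(x)\one\{x<a\}\leq Ce^{-L-c|x|}.
\end{equation}
Hence $\hat R_n$ and $\hat B_n$ are $O(e^{-L})=O(m_nL^{-2})$. If $\omega=O(1/L)$, then the real part of $e^{-i\omega a}\EE e^{-i\omega X}$ is $e^{-\sigma^2\omega^2/2}+O(L^{-4})$, and its imaginary part is $O(L^{-3})$. For such $\omega$ we obtain
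\begin{equation}\label{fourier}
\im\hat v_{n+1}=e^{a-\sigma^2\omega^2/2}\im\hat v_n+O\Bigl(\frac{|\re\hat v_n|}{L^3}+|\im\hat R_n|+|\im\hat B_n|+\frac{m_n}{L^4}\Bigr).
\end{equation}

\begin{lemma}\label{L4}
The measures $\mu_n(dy):=L^{-1}e^Lv_n(Ly)dy$ converge weakly, and with all moments, to $\pi^{-1}\sin(\pi y)\one\{0\leq y\leq1\}dy$. Moreover, uniformly in $x\in[0,L]$,
\begin{equation}\label{sine}
e^L\bar v_n(x)=(1+o(1))\frac L\pi\sin\frac{\pi x}L+O(1).
\end{equation}
\end{lemma}
\begin{proof}
Fix $A>0$ and an integer $j\geq1$. In this paragraph the $O$-terms may depend on them. Put $k=\lfloor AL^2\rfloor$, $\omega=j\pi/L$ and $Y_j(i):=\im\hat v_i(\omega)$. For $n-k\leq i\leq n$ we have $L_i=L+O(1)$ by (\ref{slow}). Note that
$$
|\sin(\omega(x+c_0))|\leq\omega\min\{|x+c_0|,|x+c_0-L|\}.
$$
So (\ref{up}), (\ref{mass}) and (\ref{B}) show that the error in (\ref{fourier}) at time $i$ is $O(m_nL^{-3})$. After $k$ steps,
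$$
Y_j(n)=e^{ak-j^2\lambda k/L^2}Y_j(n-k)+O(m_n/L).
$$
We have $|\sin jt|\leq j\sin t$ on $[0,\pi]$, and the mass of $v_{n-k}$ outside $[-c_0,L-c_0]$ is $O(e^{-L})$. Hence $|Y_j(n-k)|\leq jY_1(n-k)+O(e^{-L})$, and therefore
$$
|Y_j(n)|\leq je^{-(j^2-1)\lambda k/L^2}Y_1(n)+O(m_n/L).
$$
Since $Y_1(n)\leq m_n$ and $A$ is arbitrary, we conclude that
\begin{equation}\label{modes}
\int\sin(j\pi y)\mu_n(dy)\to0\quad\text{for every }j\geq2.
\end{equation}

For $y\in[0,1]$ put
$$
f_n(y):=\frac{e^L}{L}\bar v_n(Ly),\qquad d_n(y):=\frac{2e^L}{\sigma^2}\int_{Ly}^\infty D_n(x)dx.
$$
By (\ref{spread}), $|d_n(y)-d_n(y')|\leq C(|y-y'|+1/L)$. By (\ref{spread}) and $D_n(x)\leq e^{-x}$, we also have $d_n(1)\to0$. Hence every subsequence has a further one along which $d_n$ converges uniformly to a continuous function $d$ with $d(1)=0$. Differentiating (\ref{green}) and using (\ref{up}) and Lemma~\ref{L3}, we get
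\begin{equation}\label{deriv}
e^L\bar v_n'(x)=d_n(x/L)-1+o(1)+O(e^{-2\beta(L-x)}),\qquad0\leq x\leq L.
\end{equation}
By (\ref{right}) and (\ref{left}), both $\bar v_n(0)$ and $\bar v_n(L)$ are $O(e^{-L})$. So, along the subsequence, $f_n$ converges uniformly to a function $f$ with $f(0)=f(1)=0$ and $f'=d-1$. In particular, $f'(1)=-1$.

The mass of $\bar v_n$ outside $[0,L]$ is $O(\|v_n\|)$. Therefore, for every bounded Lipschitz function $\psi$,
$$
\int\psi(y)\mu_n(dy)=\int_0^1\psi(y)f_n(y)dy+O(1/L).
$$
By (\ref{modes}), $f$ is a multiple of $\sin\pi y$. The condition $f'(1)=-1$ gives $f(y)=\pi^{-1}\sin\pi y$, whatever the subsequence. This proves the weak convergence, and the moments converge because $v_n(x)\leq e^{-x}$. It also proves that $d_n(y)-1\to\cos\pi y$ uniformly. Integrating (\ref{deriv}) from the endpoint of $[0,L]$ which is closer to $x$, we obtain (\ref{sine}).
\end{proof}

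The next lemma removes the smoothing by $K$.

\begin{lemma}\label{L5}
If $x\to\infty$ and $L-x\to\infty$, then $e^Lv_n(x)\sim\frac L\pi\sin\frac{\pi x}L$. If $x$ is fixed, then $e^Lv_n(x)\to V(x)$.
\end{lemma}
\begin{proof}
In the first case $s:=\frac L\pi\sin\frac{\pi x}L\geq\frac2\pi\min\{x,L-x\}\to\infty$. Put $h_n(z):=e^Lv_n(x+z)/s$. By (\ref{right}) and (\ref{left}), $h_n(z)\leq C(1+|z|)$. The functions $e^zh_n(z)$ are nondecreasing, so it suffices to identify a pointwise limit $h$ along a subsequence. By (\ref{up}) and (\ref{D}), $h\geq Ph$ on $\R$. Thus $h(z+S_k)$ is a nonnegative supermartingale.

A centred non-arithmetic walk visits every interval $[z',z'+\varepsilon]$, and $h\geq e^{-\varepsilon}h(z')$ on this interval. Optional stopping gives $h(z)\geq e^{-\varepsilon}h(z')$ for all $z,z'$ and $\varepsilon>0$. So $h$ is constant. By (\ref{sine}) we have $\bar h(0)=1$. Hence $h\equiv1$, which proves the first claim.

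Now let $h$ be a pointwise limit of $e^Lv_n$ along a subsequence. It vanishes on $(-\infty,0)$, and $h(x)\leq C(1+x)$ for $x\geq0$. Since the first claim holds along all sequences, $h(x)\sim x\sim V(x)$ as $x\to\infty$. By (\ref{up}), (\ref{D}) and (\ref{spread}), we have $h\geq Ph$ on $[0,\infty)$, with equality almost everywhere. Taking limits from the right, we see that $h_+(x):=h(x+)\geq h(x)$ satisfies $h_+=Ph_+$ on all of $[0,\infty)$. Consequently, for $x\geq0$,
$$
\EE[h(x+S_k);\tau_x>k]\leq h(x)\leq\EE[h_+(x+S_k);\tau_x>k].
$$
For every $\varepsilon>0$ there is $C_\varepsilon$ such that $|h-V|$ and $|h_+-V|$ do not exceed $\varepsilon V+C_\varepsilon$. By (\ref{Vfacts}),
$$
|h(x)-V(x)|\leq\varepsilon V(x)+C_\varepsilon\PP(\tau_x>k).
$$
Letting $k\to\infty$ and then $\varepsilon\to0$, we get $h=V$.
\end{proof}

\subsection{The motion of the front}
We use (\ref{fourier}) once more. This time we choose $\omega$ so that the zeros of the sine fall on the barycentres of $B_n$ and $R_n$. The relative error per step then improves from $O(L^{-3})$ to $o(L^{-3})$, which is the precision needed over a time of order $L^3$.

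\begin{proposition}\label{P2}
There are numbers $\Gamma_n$, defined whenever $L_n$ is large, such that $\Gamma_n=L_n+\varkappa+o(1)$ and
\begin{equation}\label{motion}
\Gamma_{n+1}-\Gamma_n=\Bigl(\frac\lambda{\Gamma_n^2}-a\Bigr)\Bigl(1+\frac3{2\Gamma_n}\Bigr)+o(\Gamma_n^{-3}).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{L4}, $m_n\sim2\pi^{-2}L^2e^{-L}$. Define $\Lambda_n>2$ by
$$
m_n=2\pi^{-2}\Lambda_n^2e^{\varkappa-\Lambda_n}.
$$
Then $\Lambda_n=L+\varkappa+o(1)$, and (\ref{mass}) gives
\begin{equation}\label{Lam}
0\leq\Lambda_{n+1}-\Lambda_n\leq CL^{-2}.
\end{equation}
Put $\omega_n:=\pi/\Lambda_n$ and $Z_n:=\im\hat v_n(\omega_n)$. Since $\int_0^1\sin\pi y\cos\pi y\,dy=0$, Lemma~\ref{L4} yields
\begin{equation}\label{Z}
Z_n\sim\frac{L^2e^{-L}}{2\pi},\qquad\re\hat v_n(\omega_n)=o(Z_n).
\end{equation}
By Lemma~\ref{L5}, (\ref{left}) and (\ref{up}), we have $e^LB_n(x)\to q(x)$ for $x\neq0$. Hence, by (\ref{B}) and (\ref{kappa}),
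$$
\frac{e^L}{\omega_n}\im\hat B_n(\omega_n)\to\int(x+c_0)q(x)dx=0.
$$
Furthermore, $\sin(\omega_n(L+z+c_0))=\sin(\omega_n(\Lambda_n-L-c_0-z))$ and $\Lambda_n-L-c_0\to c_1$. By Lemma~\ref{L3} and (\ref{up}),
$$
\frac{e^L}{\omega_n}\im\hat R_n(\omega_n)\to\int(c_1-z)r(z)dz=0.
$$
So the error in (\ref{fourier}) at $\omega=\omega_n$ is $o(Z_nL^{-3})$, that is,
\begin{equation}\label{onestep}
\log\im\hat v_{n+1}(\omega_n)=\log Z_n+a-\lambda\Lambda_n^{-2}+o(L^{-3}).
\end{equation}

It remains to change the frequency. By Lemma~\ref{L4}, applied at time $n+1$,
$$
\omega\frac{d}{d\omega}\log\im\hat v_{n+1}(\omega)\to\frac{\int_0^\pi t\cos t\sin t\,dt}{\int_0^\pi\sin^2t\,dt}=-\frac12
$$
uniformly in $\omega\in[\omega_{n+1},\omega_n]$. By (\ref{Lam}), $\log(\omega_n/\omega_{n+1})=O(L^{-3})$. Thus (\ref{onestep}) gives
\begin{equation}\label{logZ}
\log\frac{Z_{n+1}}{\sqrt{\Lambda_{n+1}}}-\log\frac{Z_n}{\sqrt{\Lambda_n}}=a-\lambda\Lambda_n^{-2}+o(L^{-3}).
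\end{equation}
Define $\Gamma_n>2$ by $Z_n/\sqrt{\Lambda_n}=(2\pi)^{-1}\Gamma_n^{3/2}e^{\varkappa-\Gamma_n}$. By (\ref{Z}), $\Gamma_n=L+\varkappa+o(1)$, and hence $\Lambda_n^{-2}=\Gamma_n^{-2}+o(L^{-3})$. Now (\ref{logZ}) reads
$$
\Gamma_{n+1}-\Gamma_n-\frac32\log\frac{\Gamma_{n+1}}{\Gamma_n}=\lambda\Gamma_n^{-2}-a+o(\Gamma_n^{-3}).
$$
The right hand side is $O(\Gamma_n^{-2})$, and (\ref{motion}) follows from the mean value theorem.
\end{proof}

\subsection{Completion of the proof}
We solve (\ref{motion}) by comparison. Write $\ell(t)=\ell_a(t)$ and $\gamma(t):=g(w_a(t))\in[0,3/4]$. The function $g$ satisfies $2w(1-w)g'=\frac32(1-w)-2g$. Together with (\ref{ell}), this gives, for all $a\geq0$,
\begin{equation}\label{odes}
\ell'=\frac\lambda{\ell^2}-a\in\Bigl(0,\frac{\lambda}{\ell^2}\Bigr],\qquad\gamma'=\frac{3\ell'}{2\ell}-\frac{2\lambda\gamma}{\ell^3}.
\end{equation}
Fix $\varepsilon\in(0,1)$ and put
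$$
y_\pm(t):=\ell(t)+\gamma(t)\pm\varepsilon,\qquad
\Phi_\pm(x):=x+\Bigl(\frac\lambda{x^2}-a\Bigr)\Bigl(1+\frac3{2x}\Bigr)\pm\frac{\lambda\varepsilon}{x^3}.
$$
By (\ref{odes}) and Taylor's formula, with $\ell$ and $\gamma$ evaluated at $t$,
\begin{align*}
y_\pm(t+1)-y_\pm(t)&=\ell'\Bigl(1+\frac3{2\ell}\Bigr)-\frac{2\lambda\gamma}{\ell^3}+O(\ell^{-4}),\\
\Phi_\pm(y_\pm(t))-y_\pm(t)&=\ell'\Bigl(1+\frac3{2\ell}\Bigr)-\frac{2\lambda\gamma}{\ell^3}\mp\frac{\lambda\varepsilon}{\ell^3}+O(\ell^{-4})
\end{align*}
as $\ell\to\infty$, uniformly in $a$. We can therefore choose $A$, independent of $a$, with the following properties:
\begin{itemize}
\item $\Phi_+$ and $\Phi_-$ are increasing on $[A-1,\infty)$;
\item if $\ell(t)\geq A$, then $y_+(t+1)\geq\Phi_+(y_+(t))$ and $y_-(t+1)\leq\Phi_-(y_-(t))$;
\item if $L_n\geq A$, then $|\Gamma_n-L_n-\varkappa|\leq1$ and $\Phi_-(\Gamma_n)\leq\Gamma_{n+1}\leq\Phi_+(\Gamma_n)$.
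\end{itemize}
By (\ref{Linf}), there is $n_0$ such that $L_{n_0}\geq A+|\varkappa|+2$ for all small $a$. Then, by (\ref{step}),
$$
A+1\leq\Gamma_{n_0}\leq A':=z_0+bn_0+|\varkappa|+1.
$$
For small $a$, the equations $\ell(t_-)=A$ and $\ell(t_+)=A'$ have solutions which are bounded uniformly in $a$. We have $y_-(t_-)\leq\Gamma_{n_0}\leq y_+(t_+)$, and induction gives
$$
y_-(t_-+k)\leq\Gamma_{n_0+k}\leq y_+(t_++k),\qquad k\geq0.
$$

Now let $n\to\infty$ and $a\to0$. Then $\ell(n)\to\infty$. By (\ref{odes}), a bounded shift of time changes $y_\pm(n)$ by $o(1)$. Since $\varepsilon$ is arbitrary, $\Gamma_n=\ell(n)+\gamma(n)+o(1)$. By (\ref{Linf}) and Proposition~\ref{P2},
$$
L_n=\ell^*+o(1).
$$
Relation (\ref{T1a}) now follows from Lemma~\ref{L3} and the uniform continuity of $\Theta$. For fixed $x$, relation (\ref{T1b}) is the second claim of Lemma~\ref{L5}. If $x\to\infty$ and $\ell-x\to\infty$, it follows from the first claim. Indeed, $V(x)\sim x$, and replacing $L$ by $\ell=L+O(1)$ changes the diverging quantity $\frac L\pi\sin\frac{\pi x}L$ by $O(1)$. Theorem~\ref{T1} is proved.

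\section{Proofs of the results on the extreme regimes}\label{s4}
\subsection{Proof of Theorem~\ref{T2}}
For $a=0$ we have $w=0$ and $\ell^*=(3\lambda n)^{1/3}+3/4-\varkappa$. So the first claim is (\ref{T1b}). By the definition of $M_n$, we have $\PP(M_n\leq x)=\PP_x(\zeta^{(0)}>n)$, and (\ref{T1a}) gives
$$
\PP\bigl(M_n-(3\lambda n)^{1/3}\leq z\bigr)\to\Theta(z+\varkappa-3/4).
$$
The events $\{M_n<\infty\}$ decrease to the event of survival, whose probability is $\Theta(\infty)$. This proves the second claim.

\subsection{Proof of Theorem~\ref{T3}}
For fixed $a>0$ and $x$, as $n\to\infty$,
$$
\PP_x(\zeta^{(a)}>n)\to\PP_x(\zeta^{(a)}=\infty),\qquad\ell_a(n)\to\sqrt{\lambda/a},\qquad g(w_a(n))\to0.
$$
Let $x=x(a)$ be either of the starting points in the theorem. Choose $n=n(a)\geq1/a$ so large that
$$
\PP_x(n<\zeta^{(a)}<\infty)\leq ae^{-\sqrt{\lambda/a}}\qquad\text{and}\qquad\bigl|\ell^*-\sqrt{\lambda/a}+\varkappa\bigr|\leq a.
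$$
Since $\sqrt{\lambda/a}=\pi\sigma/\sqrt{2a}$, the two claims follow from (\ref{T1b}) and (\ref{T1a}), applied to the pairs $(a,n(a))$.

\end{document}
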